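# Three-colouring quadrangulations of surfaces in linear time: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dvořák, Král' and Thomas proved that 3-colourability of a quadrangulation of a fixed surface, with boundedly many precoloured boundary vertices, can be decided in linear time, and that a colouring can be found in linear time. We give a short, self-contained proof. A single algorithm handles all surfaces, orientable or not. It uses only graph search, augmenting paths and a bounded number of Bellman–Ford rounds. The same lemmas give their winding-number characterisation for generic quadrangulations.

## 1. Introduction

A *surface* $\Sigma$ is a compact connected 2-manifold, possibly with boundary. Its boundary components are its *cuffs*, and $g(\Sigma)$ is its Euler genus. Graphs may have parallel edges. A *quadrangulation* of $\Sigma$ is an embedded graph in which every face is an open disc bounded by a 4-cycle. The cuffs are then traced by disjoint *boundary cycles*. Colourings are proper and take values in $\mathbb Z_3$.

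We reprove the main theorem of Dvořák, Král' and Thomas.

**Theorem 1** ([4, Theorem 1.3]). *For every surface $\Sigma$ and integer $k$ there is a linear-time algorithm for the following problem. Given a quadrangulation $G$ of $\Sigma$ with at most $k$ boundary vertices, and a map $\psi$ from these vertices to $\mathbb Z_3$, decide whether $\psi$ extends to a 3-colouring of $G$, and output an extension if one exists.*

We also reprove the structural theorem on which their algorithm rests. Its terms are defined in Section 5. Our proof of Theorem 1 does not use it.

**Theorem 2** ([4, Theorem 1.7], with an explicit $\nu$). *Let $\Sigma$ have $c$ cuffs, let $g=\max\{1,g(\Sigma)+2c\}$, and let $\nu=120g^2(2c(k+2)+1)$. Let $G$ be a $\nu$-generic quadrangulation of $\Sigma$ whose boundary cycles each have length at most $k$. A 3-colouring of the boundary cycles extends to $G$ if and only if it satisfies the winding number constraint.*

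### Previous work

For surfaces without boundary, Theorem 2 goes back, with other constants, to Hutchinson [8], Mohar and Seymour [10], and Nakamoto, Negami and Ota [12].

To my knowledge, the proof in [4] is the only previous proof of Theorem 1 in full. It first establishes Theorem 2, using colouring theorems for the sphere, projective plane, disc and cylinder, and results of Robertson and Seymour on graphs on surfaces. It then cuts the surface and repeatedly shrinks the graph. Linear time is reached through a dynamic data structure for first-order properties, star colourings, and a separate algorithm for cylinders.

Simpler flow algorithms are known in special cases. Dvořák and Lidický [5] treat the disc and Dvořák and Pekárek [6] the cylinder, both in linear time. Bang, Dvořák, Heath and Lidický [1] treat all orientable surfaces. With boundedly many precoloured vertices, their algorithm takes time $O(n^2\operatorname{polylog}n)$ and uses integer programming in bounded dimension. These three papers also allow faces of other lengths, and [1] allows arbitrarily many precoloured vertices in polynomial time.

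### What is new

The contribution is the proof. It gives linear time on every surface without any earlier colouring theorem, special data structure or integer programming. The algorithm never cuts the surface and has no special cases for particular surfaces.

A colouring is encoded by edge values $\pm1$ that satisfy linear equations and congruences. We proceed as follows.

1. Solve the equations fractionally, leaving uniform slack on every edge whose value is not forced.
2. Repair the congruences by a bounded correction that vanishes on a breadth-first search tree.
3. Spread the correction until it fits into the slack, and round.

The key point is Lemma 6: a bounded number of Bellman–Ford rounds either spreads the correction or exposes a short closed walk on which the correction has nonzero sum. We branch on that walk, and a dimension count bounds the depth of the branching.

Several ingredients are borrowed.

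- The flow encoding comes from Tutte's colouring–flow duality, as used in [1, 4, 5, 6].
- The rounding is the usual passage from circular to ordinary colourings [13].
- Tree–cotree decompositions are from [7].
- Shortest paths are used to test homology classes of flows in [1, 2].
- Small corrections of local tensions under large edge-width appear in [3].
- The count of non-homotopic paths in Lemma 6 is standard [11].
- The scheme "round, or branch and lose a dimension" resembles Lenstra's [9].

The proofs below assume only textbook facts about flows, graph search and surfaces.

## 2. Colourings as forms

**Closing the surface.** Let $B_1,\dots,B_c$ be the boundary cycles. We may assume that $\psi$ is proper on them. If $c\ge1$, glue a sphere with $c$ holes to $\Sigma$ along the cuffs. Draw in it $c-1$ internally disjoint paths of length two, joining $B_1$ to each of $B_2,\dots,B_c$, and extend $\psi$ properly to their middle vertices. Let $G^+$ be the resulting graph, and let $S_0$ consist of the boundary edges and the new edges. If $c=0$, let $G^+=G$ and $S_0=\emptyset$.

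The edges of $S_0$ form a connected subgraph, and $G^+$ is cellularly embedded in a closed surface of Euler genus at most
$$g=\max\{1,\ g(\Sigma)+2c\}.$$
Its faces are the faces of $G$, which we call *squares*, and at most one further face, all of whose edges lie in $S_0$. Every edge outside $S_0$ lies on two squares. Let $n=|E(G^+)|$. By Euler's formula, $n=O(|V(G)|)$.

**Forms.** A *form* is a real function $w$ on directed edges that changes sign when an edge is reversed. We write $w(W)$ for its sum along a walk $W$. A function $p$ on vertices has the *differential* $dp(uv)=p(v)-p(u)$. A form is a differential exactly when it sums to zero on all closed walks. The same holds for forms with values in any abelian group.

A form $y$ on $G^+$ is *closed* if it sums to zero around every square. It is *coherent* if
$$y(W)\equiv 3|W| \pmod 6\qquad\text{for every closed walk }W. \tag{1}$$
Since $3\equiv-3\pmod 6$, the function $3-y$ is a form with values in $\mathbb R/6\mathbb Z$, and (1) says that it is a differential. So it suffices to check (1) on the fundamental cycles of a spanning tree.

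For a 3-colouring $\varphi$, define $\delta_\varphi(uv)\in\{1,-1\}$ by $\delta_\varphi(uv)\equiv\varphi(v)-\varphi(u)\pmod 3$.

**Lemma 3 (rounding).** *The form $\delta_\varphi$ is closed and coherent. Conversely, from a coherent form $y$ with $|y|\le1$ we can compute in linear time a 3-colouring $\varphi$ such that $\delta_\varphi=y$ wherever $|y|=1$.*

*Proof.* For a closed walk $W$, the integer $\delta_\varphi(W)$ is divisible by 3 and has the parity of $|W|$. This is (1). Around a square, the sum is a multiple of 6 of absolute value at most 4, so it is zero.

Conversely, (1) gives $\theta:V(G^+)\to\mathbb R/3\mathbb Z$ with $d\theta\equiv(3-y)/2\pmod 3$. Put $\varphi=\lfloor\theta\rfloor\in\mathbb Z_3$. Along any edge, $\theta$ advances by an amount in $[1,2]$, so $\varphi$ advances by 1 or 2. It advances by 1 if $y=1$, and by $2\equiv-1$ if $y=-1$. ∎

A *prescription* $(S,x)$ consists of an edge set $S\supseteq S_0$ and a form $x$ on $S$ with values $\pm1$.

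- A *solution* is a 3-colouring $\varphi$ of $G^+$ with $\delta_\varphi=x$ on $S$.
- A *fractional solution* is a closed form $y$ with $|y|\le1$ and $y=x$ on $S$.

If $\varphi$ is a solution, then $\delta_\varphi$ is a fractional solution. Since $S_0$ is connected, any solution of $(S_0,\delta_\psi)$ extends $\psi$ after a constant is added to it. It therefore suffices to solve prescriptions of bounded size.

## 3. Three lemmas

### A fractional solution with slack

**Lemma 4.** *Let $(S,x)$ be a prescription, $s=|S|$ and $\varepsilon=1/(2s+1)$. In time $O((s+1)n)$ we can either determine that there is no fractional solution, or find a fractional solution $y$ and an edge set $F\supseteq S$ such that*

- *on $F$, we have $|y|=1$ and every fractional solution equals $y$;*
- *outside $F$, we have $|y|\le1-\varepsilon$.*

*Proof.* We build an undirected network $D$, whose edges we call *links*. Its nodes are the oriented squares, so each square gives two nodes $f$ and $\bar f$. Let $e$ be a directed edge outside $S$, and let $f_1,f_2$ be the two oriented squares that traverse $e$ forwards. Join $f_1$ to $\bar f_2$, and join $f_2$ to $\bar f_1$. These two links *lie over* $e$. The reverse of $e$ defines the same two links.

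A form $y$ *lifts* to the flow that sends $y(e)$ from $f_1$ to $\bar f_2$ and from $f_2$ to $\bar f_1$. Let $b(f)$ be minus the sum of $x$ over the edges of $f$ in $S$. Then $b(\bar f)=-b(f)$, and the positive values of $b$ sum to some $q\le2s$. Call a flow *feasible* if it has net outflow $b(f)$ at each node $f$ and absolute value at most 1 on each link.

Every fractional solution lifts to a feasible flow. Conversely, given a flow, we obtain a form outside $S$ by *averaging* its values on the two links over each edge. The sum of this form over the edges of $f$ outside $S$ is
$$\tfrac12\bigl(\text{net outflow at }f-\text{net outflow at }\bar f\,\bigr). \tag{2}$$
For a feasible flow this equals $b(f)$. So the average of a feasible flow, together with $x$, is a fractional solution.

With at most $q$ augmentations, we find an integral feasible flow or learn that no feasible flow exists. After discarding cycles, we have a feasible flow $u_0$ consisting of $q$ link-disjoint directed paths. Direct the links of these paths accordingly, allow all other links to be used in both directions, and compute the strong components. Call a link *forced* if it joins different components.

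Consider a forced link, and let $U$ be the set of nodes that can reach its tail. The link belongs to the cut $\partial U$, and every link of this cut carries one unit of $u_0$ out of $U$. Hence
$$b(U)=|\partial U|, \tag{3}$$
and every feasible flow agrees with $u_0$ on this link.

Each of the $q$ paths meets each strong component in at most one subpath. Close up each such subpath by a directed return path inside its component. This takes total time $O(qn)$. Let $\gamma$ be the sum of the unit circulations along the resulting closed walks. Then:

- on forced links, $\gamma=0$;
- on the other links used by $u_0$, we have $1\le\gamma\le q+1$ in the direction of $u_0$;
- on unused links, $|\gamma|\le q$.

So $u=u_0-\gamma/(q+1)$ is feasible, and $|u|\le q/(q+1)\le1-\varepsilon$ on every link that is not forced.

Let $y$ be the fractional solution obtained by averaging $u$. Let $F$ consist of $S$ and all edges lying under a forced link. On each such edge all fractional solutions, including $y$, take the same value $\pm1$, because their lifts are feasible. Outside $F$ we have $|y|\le1-\varepsilon$. ∎

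### A bounded correction

Fix $y$ and $F$ as in Lemma 4. Let $Z(F)$ be the space of closed forms that vanish on $F$, and let $\beta(F)$ be its dimension modulo differentials. A *correction* is a form $w\in Z(F)$ such that $y+w$ is coherent. If $\varphi$ is a solution, then $\delta_\varphi-y$ is a correction.

**Lemma 5.** *We have $\beta(F)\le g$. Moreover, let $T$ be a spanning tree of $G^+$ containing a maximal forest of $F$. In time $O(gn)$ we can either determine that there is no correction, or find a correction $w$ that vanishes on $T$ and satisfies $|w|\le12g$.*

*Proof.* Given $w\in Z(F)$, choose $p$ with $dp=w$ on $T$. Then $p$ is constant on each component of $F$, so $w-dp\in Z(F\cup T)$. Differentials do not affect coherence. It therefore suffices to consider $Z(F\cup T)$.

In the dual graph, the edges not crossing $T$ form a connected spanning subgraph. By Euler's formula its cycle rank is at most $g$. So the graph $R$ whose vertices are the squares, and whose edges are dual to the edges outside $F\cup T$, also has cycle rank at most $g$. Take a rooted spanning tree in each component of $R$. Let $L$ be the set of remaining edges of $R$, so $|L|\le g$. We identify edges with their duals.

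In each of these trees, orient the squares so that tree neighbours traverse their common tree edge in opposite directions. The equations $w(f)=0$ for its squares are equivalent to their sums over all subtrees consisting of a node and its descendants.

- For a proper subtree, the sum expresses the value on the tree edge above it in terms of values on $L$, with coefficients in $\{0,\pm1,\pm2\}$.
- For the whole tree, the sum involves only the edges of $L$ in this component, with coefficients in $\{0,\pm2\}$. This equation is either vacuous or expresses one of these values in terms of the others, with coefficients in $\{0,\pm1\}$.

Thus a form in $Z(F\cup T)$ is specified by arbitrary values on at most $g$ *free* edges. All its other values are fixed integer combinations of these, with coefficients of absolute value at most 4. In particular, $\beta(F)\le g$.

Give each free edge a value in $[-3,3]$ such that $y+w$ satisfies (1) on its fundamental cycle with respect to $T$. The resulting form $w$ has $|w|\le12g$. Suppose that some correction $w^*$ vanishes on $T$. Then $w\equiv w^*\pmod 6$ on the free edges, and hence on all edges, so $w$ is also a correction. It therefore suffices to test whether $y+w$ is coherent. ∎

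### Spreading the correction

**Lemma 6.** *Let $H$ be a graph, possibly with loops, cellularly embedded in a closed surface of Euler genus at most $g$, where $g\ge1$. Let $T$ be a breadth-first search tree of $H$. Let $w$ be a form that vanishes on $T$, sums to zero around every face, and satisfies $|w|\le M$. Let $\varepsilon>0$, and let $r\ge2gM/\varepsilon$ be a positive integer. In time $O(r(|V(H)|+|E(H)|))$ we can find either*

- *a function $p$ with $|w-dp|\le\varepsilon$, or*
- *a closed walk $C$ with $|C|\le2r$ and $w(C)\ne0$.*

*Proof.* Let $p_j(v)$ be the maximum of $w(W)-\varepsilon|W|$ over all walks $W$ that end at $v$ and have at most $j$ edges. Thus $p_0=0$, and $r$ rounds of Bellman–Ford compute $p_1,\dots,p_r$.

If $p_r=p_{r-1}$, then $w-dp_r\le\varepsilon$ on every directed edge. Applying this to both directions gives the first outcome.

Otherwise, we obtain a walk $W=v_0v_1\dots v_r$ with $w(W)>\varepsilon r\ge2gM$. Let $h_i$ be the sum of $w$ over its first $i$ edges. These partial sums start at 0 and rise by at most $M$ per step, so they take $m>2g$ distinct values.

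Suppose that $v_i$ is an ancestor of $v_j$ in $T$, possibly equal to it, and that $h_i\ne h_j$. The tree path between them is a shortest path, so it has at most $r$ edges. Together with the part of $W$ between positions $i$ and $j$, it forms a closed walk of length at most $2r$ and sum $\pm(h_j-h_i)\ne0$. This is the second outcome. We can search for such a pair by walking from each $v_j$ to the root.

It remains to show that such a pair exists, so suppose that it does not. Then $h(v_i)=h_i$ is a well-defined function on $V(W)$, and $w=dh$ on the edges of $W$. The root is not on $W$, because $h$ is not constant. For each of the $m$ values of $h$, choose a vertex of $W$ of least depth with that value. No proper ancestor of a chosen vertex lies on $W$, since it would have the same value. So these proper ancestors form a subtree $A$ of $T$ disjoint from $W$.

In the surface, contract $A$ to one vertex and a spanning tree of $W$ to another. Keep only the $m$ edges joining the chosen vertices to their parents. We obtain an embedded graph with two vertices and $m$ parallel edges.

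Any two of these edges come from a cycle of $H$ on which $w$ sums to the difference of two distinct values of $h$. This cycle is not contractible, because $w$ sums to zero around every face. Hence every disc face of the two-vertex graph has length at least 4, and there are at most $m/2$ disc faces. All other faces have nonpositive Euler characteristic, so
$$2-g\le 2-m+m/2 .$$
This gives $m\le2g$, a contradiction. ∎

## 4. Proof of Theorem 1

We run the following procedure on $(S_0,\delta_\psi)$.

**Solve$(S,x)$.** Put $s=|S|$, $\varepsilon=1/(2s+1)$ and $r=24g^2(2s+1)$.

1. Find $y$ and $F$ by Lemma 4. If there is no fractional solution, return "no".
2. Contract a maximal forest $J$ of $F$, obtaining $H=G^+/J$. Let $T$ consist of $J$ and the edges of a breadth-first search tree of $H$. Find $w$ by Lemma 5. If there is no correction, return "no".
3. Apply Lemma 6 to $H$ and $w$, with $M=12g$. If it gives a function $p$, regard $p$ as a function on $V(G^+)$, round $y+w-dp$ by Lemma 3, and return the colouring.
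4. Otherwise it gives a closed walk $C$. Let $X=E(C)\setminus F$. Call Solve$(S\cup X,x')$ for every extension $x'$ of $x$ to $S\cup X$ with values $\pm1$. Return a solution if some call finds one, and "no" otherwise.

**Correctness.** A solution $\varphi$ gives the fractional solution $\delta_\varphi$ and the correction $\delta_\varphi-y$. So the answers in steps 1 and 2 are correct.

Lemma 6 applies in step 3. Indeed, $w$ is closed and vanishes on $S_0$, so it sums to zero around every face of $G^+$. Contracting $J$ preserves the surface and these sums.

The form $y+w-dp$ is coherent. It equals $y$ on $F$, because $w$ vanishes there and $p$ is constant on each component of $F$. Outside $F$, its absolute value is at most $(1-\varepsilon)+\varepsilon=1$. So step 3 returns a solution. Step 4 is an exhaustive case distinction.

**Depth.** Consider a call made in step 4 that passes its own step 1, with resulting set $F'$. Its fractional solutions are fractional solutions of $(S,x)$ and take values $\pm1$ on $X$. Hence $F'\supseteq F\cup X$, and $Z(F')\subseteq Z(F)$.

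Inserting paths of $J$ turns $C$ into a closed walk of $G^+$ with all edges in $F\cup X$. Every form in $Z(F')$ and every differential sums to zero on this walk, but $w\in Z(F)$ does not. Thus $\beta(F')<\beta(F)$. Also, a call with $\beta(F)=0$ cannot reach step 4. Since $\beta(F)\le g$, the recursion has depth at most $g$.

**Time.** Initially $s\le k+2c$. Since $|X|\le2r$, each level multiplies $2s+1$ by at most $97g^2$. So $s$ and $r$ are bounded throughout in terms of $\Sigma$ and $k$. Each call makes at most $2^{2r}$ further calls and otherwise takes time $O(rn)$. All numbers used are rationals with bounded denominators and $O(\log n)$ bits. The total time is therefore $O(n)$ for fixed $\Sigma$ and $k$. ∎

**Remark.** A bounded number of interior vertices may also be precoloured. For such a vertex $v$, take an incident face $vv_1v_2v_3$. Draw inside it a 4-cycle $vu_1u_2u_3$ and the edges $u_2v_1$ and $u_2v_3$, and make the new 4-cycle a cuff. Give $u_2$ the colour of $v$, and give $u_1$ and $u_3$ another colour. The result is an equivalent instance of Theorem 1.

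## 5. Proof of Theorem 2

We first recall the definitions from [4].

A cycle is *contractible* if it bounds a disc in $\Sigma$. It *surrounds* a cuff if it is not contractible but bounds a disc once that cuff is capped with a disc. A subgraph is *non-essential* if it lies in a subset of $\Sigma$ that is an open disc, or becomes one when a single cuff is capped. A non-essential subgraph therefore meets at most one cuff, and its non-contractible cycles all surround one and the same cuff.

The quadrangulation $G$ is *boundary-linked* if the applicable condition below holds.

- If $\Sigma$ is a disc: no path between two boundary vertices is shorter than both boundary arcs between them.
- If $\Sigma$ is a cylinder: every non-contractible cycle other than $B_1$ and $B_2$ is longer than both of them.
- Otherwise: for each $i$, every cycle surrounding the cuff $B_i$ has length at least $|B_i|$.

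It is *$\nu$-generic* if it is boundary-linked and every connected subgraph with fewer than $\nu$ edges is non-essential.

Direct all facial and boundary cycles of $G$. If $\Sigma$ is orientable, do this so that each edge is traversed once in each direction. Let $Y$ be the set of directed edges that are traversed twice, and put $\omega=\frac13\sum_i\delta_\psi(B_i)$. The *winding number constraint* is $\omega=0$ if $\Sigma$ is orientable, and $\omega\equiv2|Y|\pmod4$ otherwise.

We show that under this constraint, Solve$(S_0,\delta_\psi)$ succeeds without branching. Let $s$, $r$, $D$ and $b$ belong to this call. Since $s\le c(k+2)$, we have $\nu\ge5r$.

**Claim A.** *The constraint is necessary. If it holds, there is a closed coherent form $z$ with $z=\delta_\psi$ on $S_0$.*

*Proof.* Let $z$ be any form with odd integer values that equals $\delta_\psi$ on $S_0$. Summing over the directed squares $f$ gives
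$$\sum_f z(f)+3\omega=2\sum_{e\in Y}z(e).$$
So the constraint says exactly that $\sum_fz(f)$ is zero in the orientable case, and divisible by 4 in the non-orientable case. Taking $z=\delta_\varphi$ for an extension $\varphi$ proves necessity.

Now assume the constraint. Extend $\psi$ to any map $\varphi:V(G^+)\to\mathbb Z_3$, not necessarily proper. Choose $z$ as above with $z\equiv d\varphi\pmod 3$. It is coherent, so each $z(f)$ is a multiple of 6. By adding multiples of 6 to non-boundary edges, along a spanning tree of the dual graph on the squares, we make $z(f)=0$ for all squares but one, say $f_0$.

If $\Sigma$ is orientable, the constraint gives $z(f_0)=0$. Otherwise it gives $12\mid z(f_0)$, and non-orientability gives a path from $f_0$ to $\bar f_0$ in $D$. Send 12 units along this path and average. By (2), the resulting form sums to 12 around $f_0$ and to zero around every other square. Its values lie in $6\mathbb Z$, and it is supported outside $S_0$. Subtracting a suitable integer multiple of it from $z$ finishes the proof. ∎

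Assume the constraint from now on, and fix such a form $z$. A *ring of $B_i$* is a cycle of length $|B_i|$ that surrounds the cuff $B_i$.

**Claim B.** *A fractional solution exists. Unless $\Sigma$ is a disc, every edge of $G$ in the set $F$ of Lemma 4 lies on a ring.*

*Proof.* Call $W$ a *piece* if it has at most $2s$ edges, none on the boundary, and is either a directed cycle or a directed path that meets the boundary exactly in its two ends. We first show that every piece satisfies
$$z(W)\le|W|, \tag{4}$$
and that, unless $\Sigma$ is a disc, equality forces $W$ to lie on a ring.

Suppose $W$ is a cycle. It is non-essential. If it is contractible, then $z(W)=0$. Otherwise it surrounds some $B_i$, and $|z(W)|=|z(B_i)|\le|B_i|\le|W|$. Equality in (4) then makes $W$ a ring.

Suppose $W$ is a path. If $\Sigma$ is a disc, some boundary arc $Q$ with the same ends has $|Q|\le|W|$, and $z(W)=z(Q)\le|Q|$. Otherwise, $W$ together with the boundary cycles it meets has at most $3s<\nu$ edges, so this subgraph is non-essential. Both ends therefore lie on one $B_i$. They split it into arcs $Q$ and $Q'$ such that $W\cup Q$ is contractible and $W\cup Q'$ surrounds $B_i$. As $G$ is boundary-linked, $|W|\ge|Q|\ge|z(Q)|=|z(W)|$. Equality in (4) makes $W\cup Q'$ a ring.

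Now let $U$ be a set of nodes of $D$ with $|\partial U|\le b(U)$. Note that $b(U)\le2s$. List the directed edges of all oriented squares in $U$, with multiplicity. Delete the boundary edges, and delete the pair of opposite edges corresponding to each link inside $U$. The remaining multiset $I$ has one edge for each link of $\partial U$. Since $z$ is closed, $z(I)=b(U)$.

At every non-boundary vertex, $I$ has equal indegree and outdegree. So $I$ splits into pieces and pairs of opposite edges. By (4),
$$b(U)=z(I)\le|I|=|\partial U|.$$
Thus no set $U$ has $b(U)>|\partial U|$, and a feasible flow exists by the max-flow min-cut theorem. If $b(U)=|\partial U|$, then the splitting has no opposite pairs and every piece attains equality in (4). By (3), every edge of $F\setminus S_0$ lies on such a piece. Finally, the boundary cycles are themselves rings unless $\Sigma$ is a disc. ∎

**Claim C.** *If $w\in Z(S_0)$, and $C$ is a closed walk in $G^+$ with at most $2r$ steps outside $F$, then $w(C)=0$.*

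*Proof.* If $\Sigma$ is a disc, then $G^+$ lies in the sphere and $w$ is a differential. Assume that $\Sigma$ is not a disc. The form $w$ sums to zero on every cycle that is contractible or surrounds a cuff. Hence it sums to zero on every closed walk in a non-essential subgraph.

Cap the cuffs of $\Sigma$. For each $i$, choose a ring $K_i$ of $B_i$ whose closed disc $\Delta_i$, containing the cap of $B_i$, is maximal under inclusion. In the cylinder, where the only rings are $B_1$ and $B_2$, take $K_i=B_i$ instead. Every ring meets some $\Delta_i$. This is clear in the cylinder. Elsewhere, a ring of $B_i$ disjoint from $\Delta_i$ would bound a larger disc.

For $i\ne j$, no non-essential subgraph contains both $K_i$ and $K_j$, and $K_j\not\subseteq\Delta_i$. This is again clear in the cylinder. Elsewhere, it holds because no cycle surrounds two different cuffs. As $|K_i|+|K_j|<\nu$, the cycles $K_i$ are pairwise disjoint, and therefore so are the discs $\Delta_i$.

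Put $\rho=s+2r$. Let $N$ be the subgraph of $G$ induced by the vertices at distance at most $\rho$ from the vertices in $\bigcup_i\Delta_i$. On the part of $G$ drawn in each $\Delta_i$, write $w=dp$ with $p=0$ on $B_i$. Extend $p$ to $N$ along a breadth-first search forest rooted at the vertices in these discs, so that $w=dp$ on the forest.

Let $e$ be any other edge of $N$. Together with the forest paths from its ends, it forms a walk $Q$ of length at most $2\rho+1$ from some $K_i$ to some $K_j$. The connected graph $K_i\cup Q\cup K_j$ has at most $4s+4r+1<\nu$ edges. So it is non-essential, and $i=j$. Closing $Q$ along $K_i$ gives a closed walk of $w$-sum zero that uses $e$ once. Since $w=dp$ on all its other edges, $w(e)=dp(e)$. Setting $p=0$ on the new vertices of $G^+$, we get $w=dp$ on $N\cup S_0$.

If $C$ avoids the edges of $F$, then it lies in a non-essential subgraph of $G$, and $w(C)=0$. Otherwise, note that by Claim B every vertex of $G$ incident with $F$ lies on a ring, and so is within distance $s$ of $\bigcup_i\Delta_i$. Hence $C$ lies in $N\cup S_0$, and again $w(C)=0$. ∎

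We can now follow the call Solve$(S_0,\delta_\psi)$. By Claim B, step 1 finds $y$ and $F$. By Claim C, the form $z-y\in Z(S_0)$ sums to zero on all closed walks in $F$, so it agrees on $F$ with some differential $dp$. Then $z-y-dp$ is a correction, and step 2 succeeds. Claim C also excludes the second outcome of Lemma 6, since that walk would lift to a closed walk of $G^+$ with at most $2r$ steps outside $F$. So step 3 returns a solution, and $\psi$ extends to $G$. This proves Theorem 2. ∎
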